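\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Minimizers of scale invariant O'Hara energies]{On scale invariant O'Hara energies:\\ Minimizers in every knot class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The scale invariant O'Hara energies $\cO^{\alpha,p}$, $\alpha p=4$, form a one-parameter family which contains the M\"obius energy at $p=2$. We prove that for $1<p<2$ they attain their minimum in every knot class, prime or composite, and that no minimizing sequence pulls tight. Thus the analogue of the Kusner--Sullivan conjecture on composite knots fails for all these energies, however close they are to the M\"obius energy. For every $p>1$ we show that each prime class of open knots contains a minimizer, and that all minimizers are of class $C^{1,\sigma}$.

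The main step is a strict inequality for connected sums. It rests on the concavity of the integrand for $p<2$ and does not use M\"obius invariance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
O'Hara \cite{OH91,OH92} associates with a closed Lipschitz curve $\gamma$ in $\R^3$ the energy
\begin{equation}\label{eq:O}
 \cO^{\alpha,p}(\gamma)=\iint\left(\frac1{|\gamma(x)-\gamma(y)|^\alpha}-\frac1{\mathcal D_\gamma(x,y)^\alpha}\right)^{\frac p2}|\gamma'(x)|\,|\gamma'(y)|\,dx\,dy,
\end{equation}
where $\mathcal D_\gamma$ is the distance along the curve. The exponent is normalized as in \cite{BRS19}. The same formula defines the energy of an open curve $\gamma:\R\to\R^3$. We study the scale invariant case $\alpha p=4$, in which smooth closed embedded curves have finite energy exactly when $p>1$. The member $\cO^{2,2}$ is the M\"obius energy.

These energies were designed to select a best shape in each knot class by minimization. They prevent a curve from crossing itself. Because of scale invariance, however, a knotted arc can shrink to a point while the energy stays bounded. This is called \emph{pull-tight}, and it may leave a knot class without a minimizer. For $p=2$ the following is known \cite{FHW94}.

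\begin{theorem}[Freedman--He--Wang]\label{th:FHW}
The M\"obius energy attains its minimum in every prime knot class, and the minimizers are of class $C^{1,1}$.
\end{theorem}

The proof uses M\"obius transformations to enlarge a shrinking knot at no cost. It does not apply to a connected sum whose summands shrink at different rates, and numerical experiments led to the following conjecture \cite{KS98}.

\begin{conjecture}[Kusner--Sullivan]\label{conj:KS}
The M\"obius energy has no minimizer in a composite knot class.
\end{conjecture}

Blatt, Reiter and Schikorra \cite{BRS19} developed a regularity theory for $\alpha p=4$, $p\ge2$, and deferred the question of existence to a sequel. We know of no existence result in a nontrivial knot class for $\alpha p=4$ and $p\neq2$. Our main theorem settles the question for all knot classes on one side of the M\"obius energy.

\begin{mtheorem}\label{th:main}
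Let $\alpha p=4$ and $1<p<2$. Then $\cO^{\alpha,p}$ attains its minimum in every knot class $K$.

More precisely, take any minimizing sequence in $K$ of curves of length one, parametrized by arclength and passing through the origin. Then a subsequence converges uniformly to a minimizer of class $K$.
\end{mtheorem}

The second assertion is false for $p=2$ in every nontrivial class that contains a minimizer, see the proof of Corollary~\ref{co:moebius}.

Let $m(K)$ and $m_o(K)$ be the infima of the energy among the closed and the open curves of class $K$, and let $K_0$ be the trivial class. Our second result covers the whole family.

\begin{mtheorem}\label{th:all}
Let $\alpha p=4$ and $p>1$.
\begin{enumerate}
\item Every closed or open minimizer, parametrized by arclength, is of class $C^{1,\sigma}$ for some $\sigma>0$.
\item If $K$ is prime, then $m_o(K)$ is attained.
\item If $K$ is prime and $m(K)<m(K_0)+m_o(K)$, then $m(K)$ is attained.
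\end{enumerate}
\end{mtheorem}

For $p=2$ an inversion turns the open problem into the closed one. Hence (2) extends the existence part of Theorem~\ref{th:FHW} to all $p$. Two questions remain open: we do not decide Conjecture~\ref{conj:KS} itself, and for $p>2$ we do not know which knots satisfy the inequality in (3).

Knot classes are tame and oriented throughout. We minimize among all curves of finite energy. Such a curve need not be $C^1$, and we read off its class from its mollifications, see Section~\ref{ss:class}. For $C^1$ curves this is the usual knot class, so our minimizers also minimize among $C^1$ embeddings.

\subsection*{Known results}
In the subcritical range $\alpha p>4$, O'Hara \cite{OH92,OH94} found minimizers of fixed length in every knot class. For $p\ge2$ the circle is the absolute minimizer \cite{ACFGH03}, and the curves of finite energy were characterized by Blatt \cite{Bl12}. Critical knots of the M\"obius energy are smooth \cite{BRS16}, and those of $\cO^{4/p,p}$, $p\ge2$, are of class $C^{1,\sigma}$ \cite{BRS19}. The limit $p\searrow1$ is related to the total curvature in \cite[Section 4]{BRS19}. Symmetric critical knots are constructed in \cite{GM18,BGRM25}. Limits of minimizing sequences for scale invariant tangent-point energies are studied in \cite{BRSV}. Existence for the M\"obius energy in composite classes is still recorded as open in \cite{Lip26}.

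\subsection*{Main ideas behind Theorem~\ref{th:main}}
The outline is that of concentration-compactness \cite{SU81,Li84}. If a minimizing sequence pulls tight, it splits off a nontrivial open knot $\eta$, and
\[
 K=K'\#[\eta],\qquad m(K')+\cO^{\alpha,p}(\eta)\le m(K).
\]
By induction $m(K')$ is attained by a curve $\gamma$. We then insert a small copy of $\eta$ into $\gamma$ and obtain a curve with energy strictly below $\cO^{\alpha,p}(\gamma)+\cO^{\alpha,p}(\eta)$, which is a contradiction.

The gain can be explained as follows. A copy of size $1/L$ adds length of order $1/L$ to $\gamma$, which costs energy of order $1/L$. On the other hand, two far away points on opposite ends of $\eta$ still feel the extra length between them. So $\eta$ stores energy at least of order $L^{-p/2}$ beyond scale $L$, and the closed curve does not have to pay for this part. The saving exceeds the cost precisely when $p<2$.

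Straightening the two curves before joining them could use up the saving. We superimpose their tangents instead, and use that the integrand is concave, hence subadditive, for $p<2$. Linear error terms cancel when we average over two positions of $\eta$. A choice of relative rotation is used to the same end in the gluing constructions of Taubes \cite{Ta84} and of Bauer and Kuwert \cite{BK03}. Finally, all cutoff functions are functions of the tangent of $\gamma$, so that they never bend a straight piece of $\gamma$.

\subsection*{Notation}
We fix $\alpha p=4$ and write $q=p/2>1/2$ and $\cO=\cO^{\alpha,p}$. Curves are defined on $X=\R/\ell\Z$ or on $X=\R$. In the second case we put $\ell=\infty$. The distance in $X$ is $|x-y|$, and $B(x,r)=[x-r,x+r]$. An \emph{arc} is a compact interval $I\subset X$ with $0<|I|\le\ell/2$, and $f_I=\fint_If$. We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. Constants may depend on $p$ and on a bound for the energies involved.

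\section{The energy and the variance of the tangent}

\subsection{Properties of $\cO$}
As in \cite{Bl12,BRS19}, we express the energy through the tangent. Let $v=\gamma'$. For an arc $I=[x,y]$ put $dI=2|I|^{-2}dx\,dy$ and
\begin{gather*}
 V(I)=\fint_I|v-v_I|^2=\frac12\fint_I\fint_I|v(s)-v(t)|^2\,ds\,dt,\\
 d(I)=\int_I|v|,\qquad w(I)=\frac{d(I)^2}{|\gamma(x)-\gamma(y)|^2}-1,\qquad G(w)=\big((1+w)^{1/q}-1\big)^q.
\end{gather*}
A subscript on $V$ or $w$ indicates the curve. The integrand in \eqref{eq:O} increases with $\mathcal D_\gamma$, and $\mathcal D_\gamma(x,y)\le d(I)$. Hence
\begin{equation}\label{eq:upper}
 \cO(\gamma)\le\int|v(x)|\,|v(y)|\,\frac{|I|^2}{d(I)^2}\,G(w(I))\,dI .
\end{equation}
For a unit speed curve equality holds, and
\[
 \cO(\gamma)=\int G(w(I))\,dI,\qquad w=\frac V{1-V},\qquad G(w)\ge(V/q)^q .
\]
In this case we let $\mu$ be the measure on $X$ obtained by integrating out one variable in \eqref{eq:O}. Its total mass is $\cO(\gamma)$.

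For general speed, with $\hat v=v/|v|$,
\begin{equation}\label{eq:excess}
 d(I)^2-|\gamma(x)-\gamma(y)|^2=\frac12\int_I\int_I|v(s)||v(t)|\,|\hat v(s)-\hat v(t)|^2\le|I|^2V(I).
\end{equation}
Moreover, for $I\subset I'$,
\begin{equation}\label{eq:sub}
 V(I)+|v_I-v_{I'}|^2\le\frac{|I'|}{|I|}V(I').
\end{equation}
For bounded $w$ we have $G(w)\approx w^q$ and $w|G'(w)|+w^2|G''(w)|\lesssim G(w)$. If $q<1$, the inverse function $g\mapsto(1+g^{1/q})^q-1$ is convex. So $G$ is \emph{concave} with $G(0)=0$, and therefore
\begin{equation}\label{eq:concave}
 G(w+w')\le G(w)+G(w'),\qquad G(tw)\le tG(w)\quad(t\ge1).
\end{equation}

The following facts are essentially known \cite{OH92,Bl12}.

\begin{lemma}\label{la:basic}
Let $\gamma$ have unit speed and $\cO(\gamma)\le M$, and let $u=\gamma'$.
\begin{enumerate}
\item $|\gamma(x)-\gamma(y)|\ge|x-y|/\Lambda$ with $\Lambda=\Lambda(M,p)$.
\item If $6|I|\le\ell$, and $I^\pm$ are the two arcs of length $|I|$ adjacent to $I$, then
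\[
 V(I)^q\lesssim\int_{I\subset I'\subset I^-\cup I\cup I^+}G(w(I'))\,dI'\lesssim\mu(I^\pm).
\]
In particular $V(I)\to0$ uniformly as $|I|\to0$. For open curves, also $\sup\{V(I):I\not\subset B(0,R)\}\to0$ as $R\to\infty$.
\item If $\ell=1$ and $q\le1$, then $\int|u(x+s)-u(x)|^2\,dx\lesssim|s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d=|x-y|$ and $\rho=|\gamma(x)-\gamma(y)|<d/16$. Move $x$ and $y$ towards each other by $s,t\in[0,d/8]$. The new chord is at most $\rho+s+t$, which is less than half of the new arc. So the integrand is $\gtrsim(\rho+s+t)^{-2}$, and integration gives $M\gtrsim\log(d/16\rho)$.

(2) The arcs $I'$ form a set of $dI'$-measure at least $2/9$, and $V(I')\ge V(I)/3$ by \eqref{eq:sub}.

(3) We have $V\le V^q$, so (2) gives $\int V(B(x,t))\,dx\lesssim t$ for small $t$. Put $u_t(x)=u_{B(x,t)}$. By \eqref{eq:sub}, both $u_t-u_{t/2}$ and $u_t(\cdot+t)-u_t$ have $L^2$-norm $\lesssim t^{1/2}$. Summing over dyadic scales gives $\|u-u_t\|_{L^2}\lesssim t^{1/2}$, and the claim follows.
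\end{proof}

\subsection{Knot classes}\label{ss:class}
Given $\Lambda\ge1$, put $N=(100\Lambda)^2$ and $\kappa=N^{-4}$. A \emph{$\Lambda$-curve} satisfies $|\gamma'|\le2$ and $|\gamma(x)-\gamma(y)|\ge|x-y|/\Lambda$. For open curves we also require the last property in Lemma~\ref{la:basic}(2).

We call $\gamma$ \emph{flat} on an arc $J$ if $V(I)\le\kappa$ for all $I\subset J$. A \emph{gauge} is a positive $C^1$ function $\delta$ such that $|\delta'|\le1/N$ and $\gamma$ is flat on $B(x,N\delta(x))$ for every $x$. For open curves we also require $\delta(x)=c|x|$ for large $|x|$, with some $c\le1/2N$. Put
\[
 \gamma_\delta(x)=\fint_{B(x,\delta(x))}\gamma .
\]
By Lemma~\ref{la:basic}, a unit speed curve of finite energy has gauges for all large $\Lambda$. Finally, $r>0$ is a \emph{neck} of $\gamma$ at $0$ if $V(B(0,3Nr))\le\kappa$ and $\gamma$ is flat on both components of $\{r/3\le|s|\le3Nr\}$.

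\begin{proposition}\label{pr:class}
Consider $\Lambda$-curves which have a gauge.
\begin{enumerate}
\item $\gamma_\delta$ is a $C^1$ embedding, and its knot class $[\gamma]$ does not depend on $\delta$. If $V(I)\to0$ as $|I|\to0$, then $[\gamma]$ does not depend on $\Lambda$ and is preserved by reparametrization to unit speed, provided $|\gamma'|$ is continuous, lies in $[\frac12,2]$, and equals $1$ outside a compact set. For closed $C^1$ curves $[\gamma]$ is the usual class.
\item If $\gamma,\tilde\gamma$ have a common gauge $\delta$ and $|\gamma-\tilde\gamma|\le\kappa\delta$, then $[\gamma]=[\tilde\gamma]$.
\item A neck $r$ determines an \emph{inner class} $K_r(\gamma)$, which is trivial if $\gamma$ is flat on $B(0,3Nr)$. If $\gamma^\flat$ equals $\gamma$ outside $B(0,r/3)$ and is flat on $B(0,3Nr)$, then
\[
 [\gamma]=[\gamma^\flat]\#K_r(\gamma).
\]
For an open curve every large $r$ is a neck, and $K_r(\gamma)=[\gamma]$.
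\item Let $r$ be a neck of $\gamma$ and of all $\gamma_n$; the domains may differ. Suppose that $\gamma_n\to\gamma$ uniformly on $B(0,3Nr)$, and that all these curves are flat on all subarcs of $B(0,3Nr)$ of some fixed length. Then $K_r(\gamma_n)=K_r(\gamma)$ for large $n$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app}. Related stability results for knot classes at low regularity are in \cite{BRSV,BGRM25}. We also use Schubert's theorem that every knot class has a unique factorization into finitely many prime classes, see \cite[Chapter 7]{BZH}.

\section{Minimizing sequences}
In this section $p>1$ is arbitrary. We treat the closed and the open problem together, and write $\mathfrak m$ for $m$ or $m_o$ accordingly. Both infima are finite. Indeed, since $2q>1$, smooth closed knots have finite energy, and so do smooth open knots that agree with a line outside a compact set. The result of this section is the following alternative.

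\begin{theorem}\label{th:split}
Let $\gamma_n$ be a minimizing sequence of unit speed curves of class $K$. Assume either that they are closed, of length one and pass through the origin, or that they are open and $K$ is nontrivial. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item The curves are closed and converge uniformly to a $C^{1,\sigma}$ minimizer of class $K$.
\item There are a class $K'$ and an open unit speed $C^1$ curve $\eta$ of nontrivial class with
\[
 K=K'\#[\eta],\qquad\mathfrak m(K')+\cO(\eta)\le\mathfrak m(K).
\]
Moreover, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:tail}
 \sup_{\theta L\le|s|\le L}\big|\eta'(s)-(\eta')_{B(0,L)}\big|\longrightarrow0\qquad\text{as }L\to\infty .
\end{equation}
\end{enumerate}
\end{theorem}

We measure the energy near a point by
\[
 S(x,r)=\int\min\Big\{1,\Big(\frac r{|s-x|}\Big)^{1/2}\Big\}\,d\mu(s)+\Big(\frac r\ell\Big)^{1/2}.
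\]
Let $S^*(x,r)$ be the same expression with the integral restricted to $|s-x|\ge r/2$.

\subsection{Replacing an arc}
\begin{lemma}\label{la:replace}
For every $M$ there are $\eps_0,C>0$ with the following property. Let $\gamma$ have unit speed, $\cO(\gamma)\le M$ and $S^*(0,r)\le\eps_0$. Then $6r$ is a neck of $\gamma$, and there is a curve $\gamma^\flat$ with
\begin{equation}\label{eq:replace}
 \cO(\gamma^\flat)\le\cO(\gamma)-\mu(B(0,r))+CS^*(0,r),\qquad[\gamma]=[\gamma^\flat]\#K_{6r}(\gamma).
\end{equation}
If also $S(0,r)\le\eps_0$, then $[\gamma^\flat]=[\gamma]$.
\end{lemma}

\begin{proof}
Put $E=S^*(0,r)$ and $u=\gamma'$. Let $V_k=V(B(0,2^kr))$ if $12\cdot2^kr\le\ell$, and $V_k=1$ otherwise. Lemma~\ref{la:basic}(2) gives
\begin{equation}\label{eq:Vk}
 \sum_{k\ge0}2^{-k/2}V_k^q\lesssim E .
\end{equation}

\emph{The new arc.} Apply the weak type inequality for the maximal function to the restriction of $\mu$ to $\{r/2\le|s|\le3r\}$. It yields points $x_-\in[-2r,-r]$ and $x_+\in[r,2r]$ with $\mu(B(x_\pm,t))\lesssim tE/r$ for $t\le r/2$. So $V(B(x_\pm,t))\lesssim(tE/r)^{1/q}$ for $t\le r/6$. Summing \eqref{eq:sub} over dyadic scales, we find unit vectors $u_\pm$ with
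\[
 \fint_{B(x_\pm,t)}|u-u_\pm|^2\lesssim\Big(\frac{tE}r\Big)^{1/q}\quad(t\le r/6),\qquad|u_\pm-u_{B(0,4r)}|\lesssim E^{1/p}.
\]
On $J=[x_-,x_+]$ replace $\gamma$ by the cubic polynomial with values $\gamma(x_\pm)$ and derivatives $u_\pm$ at $x_\pm$. Call the result $\gamma^\flat$, with derivative $v$ and variance $V^\flat$. On $J$ we have
\[
 |v-u_{B(0,4r)}|+r|v'|\lesssim E^{1/p}.
\]
Call an arc that meets $J$ \emph{short} if $|I|\le r/6$. Otherwise let its \emph{index} be the least $k\ge2$ with $I\subset B(0,2^kr)$, so that $|I|\approx2^kr$. Then
\begin{equation}\label{eq:Vflat}
 V^\flat(I)\lesssim
 \begin{cases}
 (|I|/r)^2E^{1/q}&\text{if $I\subset J$ is short},\\
 (|I|/r)^2E^{1/q}+(|I|E/r)^{1/q}&\text{if $I$ is short and contains $x_-$ or $x_+$},\\
 V_k+E^{1/q}&\text{if $I$ has index $k$}.
 \end{cases}
\end{equation}
Also $|\gamma^\flat-\gamma|\lesssim rE^{1/p}$. So $\gamma^\flat$ is a $2\Lambda$-curve with continuous speed close to $1$ if $\eps_0$ is small.

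\emph{The energy.} We estimate $\cO(\gamma^\flat)$ by \eqref{eq:upper}. Arcs disjoint from $J$ are unchanged.

The arcs with an endpoint in $J$ contributed at least $\mu(B(0,r))$ to $\cO(\gamma)$. By \eqref{eq:excess} their new integrand is $\lesssim V^\flat(I)^q$. Since $2q>1$, the short ones contribute at most a constant times
\[
 E\int_0^r\Big[r\Big(\frac tr\Big)^{2q}+t\cdot\frac tr\Big]\frac{dt}{t^2}\lesssim E .
\]
Those of index $k$ have measure $\lesssim2^{-k}$, so they contribute $\lesssim2^{-k}(V_k^q+E)$.

It remains to consider the arcs that contain $J$. Their chords are unchanged. By \eqref{eq:excess},
\[
 \int_J|v|\le|\gamma(x_+)-\gamma(x_-)|+CrE^{1/q}\le|J|+CrE^{1/q}.
\]
So for an arc of index $k$ the integrand grows by at most $G(w+h)-G(w)$, where $w\lesssim V_k$ and $h\lesssim2^{-k}E^{1/q}$. This difference is $\lesssim h^q$ if $q\le1$, and $\lesssim h(w+h)^{q-1}$ if $q>1$. In both cases it is $\lesssim2^{-k/2}(V_k^q+E)$. These arcs have measure $\lesssim1$ for each $k$. Summing and using \eqref{eq:Vk} gives the inequality in \eqref{eq:replace}.

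\emph{The knot class.} Take $N$ and $\kappa$ for the constant $2\Lambda$. Every arc $I\subset B(0,18Nr)$ satisfies $V^\flat(I)^q\lesssim E$. This follows from \eqref{eq:Vflat} if $I$ meets $J$, and from Lemma~\ref{la:basic}(2) otherwise. Likewise $V(B(0,18Nr))^q\lesssim E$. So for small $\eps_0$, $6r$ is a neck and Proposition~\ref{pr:class}(3) applies. If $S(0,r)\le\eps_0$, then $\gamma$ itself is flat on $B(0,18Nr)$ by Lemma~\ref{la:basic}(2), and the inner class is trivial.
\end{proof}

\subsection{A decay estimate}
We now use the hole-filling technique \cite{Wi71}.

\begin{lemma}\label{la:decay}
Let $\gamma$ have unit speed and $\cO(\gamma)\le\min\{M,\mathfrak m([\gamma])+\xi\}$. If $S(x,R)\le\eps_0$, then
\[
 V(B(x,r))^q\lesssim(r/R)^{p\sigma}+\xi\qquad\text{for }0<r\le R,
\]
where $\sigma=\sigma(M,p)\in(0,1)$.
\end{lemma}

\begin{proof}
We omit $x$ from the notation. For $r\le R$ we have $S^*(r)\le S(r)\le\eps_0$. So $\gamma^\flat$ is a competitor, and \eqref{eq:replace} gives $\mu(B(x,r))\le CS^*(r)+\xi$. Comparing the weights, we see that $S(r)\le\mu(B(x,r))+S^*(r)$ and $S^*(r)\le4(S(r)-S(r/4))$. Hence, for some $C_1>1$,
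\[
 S(r)\le C_1\big(S(r)-S(r/4)\big)+\xi,\qquad\text{that is,}\qquad S(r/4)-\xi\le\Big(1-\frac1{C_1}\Big)(S(r)-\xi).
\]
Iteration yields $S(r)\lesssim(r/R)^{p\sigma}+\xi$ for some $\sigma>0$. Finally $V(B(x,r))^q\lesssim S(3r)$ by Lemma~\ref{la:basic}(2).
\end{proof}

For $\xi=0$ the lemma says that $V(B(x,r))^{1/2}\lesssim(r/R)^\sigma$. If this holds for all $x$, then $\gamma'\in C^\sigma$ by Campanato's criterion.

\subsection{Proof of Theorem~\ref{th:split}}
We may assume $\cO(\gamma_n)\le M=\mathfrak m(K)+1$. Let $\mu_n,S_n,S_n^*$ belong to $\gamma_n$. Let $\rho_n$ be the largest radius with $S_n(x,\rho_n)\le\eps_0$ for all $x$. It is positive. It is finite because of the term $(r/\ell)^{1/2}$ in the closed case, and because an open curve which is flat on every arc is unknotted. By continuity there is $x_n$ with $S_n(x_n,\rho_n)=\eps_0$.

\emph{Case 1: the curves are closed and $\rho_n\ge\rho>0$ along a subsequence.} A further subsequence converges uniformly to a $1$-Lipschitz curve $\gamma$. We have
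\[
 V_{\gamma_n}([x,y])=1-\frac{|\gamma_n(x)-\gamma_n(y)|^2}{|x-y|^2},
\]
so Lemma~\ref{la:decay} gives $1-|\gamma(x)-\gamma(y)|^2/|x-y|^2\lesssim(|x-y|/\rho)^{2\sigma}$. Thus $\gamma$ has unit speed and is of class $C^{1,\sigma}$. By Fatou's lemma $\cO(\gamma)\le m(K)$. For large $n$, a small constant is a common gauge of $\gamma_n$ and $\gamma$. Hence $[\gamma]=K$ by Proposition~\ref{pr:class}(2).

\emph{Case 2: the curves are open, or $\rho_n\to0$.} Rescale and translate so that $\rho_n=1$, $x_n=0$ and $\gamma_n(0)=0$. The lengths now tend to infinity or are infinite. As in Case 1, a subsequence converges locally uniformly to an open unit speed curve $\eta$ of class $C^{1,\sigma}$.

We may assume that $\mu_n$ converges vaguely to a finite measure $\mu_\infty$ on $\R$. Define $S_\infty$ and $S^*_\infty$ from $\mu_\infty$, with $\ell=\infty$. The weight in $S$ vanishes at infinity, so $S_n\to S_\infty$ pointwise and $\limsup S_n^*\le S^*_\infty$. In particular $S_\infty(0,1)=\eps_0$. Together with Fatou's lemma this gives
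\[
 \mu_\infty(\R)>0,\qquad\mu_\infty(\R)\ge\cO(\eta).
\]
We have $S^*_\infty(0,r)\to0$ as $r\to\infty$. So Lemma~\ref{la:replace} applies to $\gamma_n$ if $r$ is large and then $n$ is large. By Lemma~\ref{la:decay} and Proposition~\ref{pr:class}(3),(4) we have $K_{6r}(\gamma_n)=K_{6r}(\eta)=[\eta]$. Hence $K=[\gamma_n^\flat]\#[\eta]$. By unique factorization, the class $K'=[\gamma_n^\flat]$ depends neither on $r$ nor on $n$. Letting $n\to\infty$ and then $r\to\infty$ in \eqref{eq:replace}, we obtain
\[
 \mathfrak m(K')+\mu_\infty(\R)\le\mathfrak m(K).
\]
This proves the energy inequality. It also shows $K'\ne K$, so $[\eta]$ is nontrivial.

It remains to prove \eqref{eq:tail}. For a fixed small $c>0$ and all large $|x|$ we have $S_\infty(x,c|x|)<\eps_0$. Lemma~\ref{la:decay} then gives $V_\eta(B(x,t|x|))\lesssim t^{2\sigma}$ for $t\le c$. Summing \eqref{eq:sub} over dyadic scales, we get for $\theta L\le|x|\le L$ and $L$ large
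\[
 \big|\eta'(x)-(\eta')_{B(0,L)}\big|\lesssim t^\sigma+\Big(\frac{V_\eta(B(0,2L))}{t\theta}\Big)^{1/2}.
\]
Let $L\to\infty$ and then $t\to0$. \qed

\section{A strict inequality for connected sums}
The following theorem is the only place where we need $p<2$.

\begin{theorem}\label{th:glue}
Let $1<p<2$. Let $\gamma$ be a closed and $\eta$ an open curve, both of class $C^1$, with unit speed and finite energy. Assume that $\eta$ is not a straight line and satisfies \eqref{eq:tail}. Then there is a closed $C^1$ curve $\Gamma$ with
\[
 [\Gamma]=[\gamma]\#[\eta]\qquad\text{and}\qquad\cO(\Gamma)<\cO(\gamma)+\cO(\eta).
\]
\end{theorem}

We may assume that $\gamma$ has length one, and we put $u=\gamma'$. In this section constants may depend on $\gamma$ and $\eta$. They do not depend on the parameters $L$, $x_0$ and $\lambda$ introduced below.

\subsection{The energy in the tail}
Let
\[
 \tau(L)=\int_{I\not\subset B(0,L)}G(w_\eta(I))\,dI .
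\]
Then $\tau(L)\to0$. Since $\eta$ is not a line, Lemma~\ref{la:basic}(2) and \eqref{eq:sub} give, for large $L$,
\[
 \tau(L)\gtrsim V_\eta(B(0,L))^q\gtrsim L^{-q}.
\]
Fix $q'\in(q,1)$. The continuous function $L^{q'}\tau(L)$ is unbounded and vanishes at $0$. So there are arbitrarily large $L$ with
\[
 \tau(tL)\le t^{-q'}\tau(L)\qquad\text{for all }0<t\le1 .
\]
From now on $L\to\infty$ through such values, and $\tau=\tau(L)$.

Shrink $\eta$ by the factor $L$, and denote its tangent by $a(s)=\eta'(Ls)$. We write $V_a$, $w_a$ for the quantities belonging to the shrunken curve. Then
\begin{equation}\label{eq:etaenergy}
 \int_{I\subset B(0,1)}G(w_a)\,dI=\cO(\eta)-\tau,\qquad
 \int_{I\subset B(0,1)}\max_{s\in I}|s|\;G(w_a)\,dI\le\int_0^1\tau(tL)\,dt\lesssim\tau .
\end{equation}
Let $e$ be the unit vector in the direction of $a_{B(0,1)}$. Since $q<1$,
\begin{equation}\label{eq:beta}
 \beta^2:=\int_{-1}^1|a-e|^2\le4V_a(B(0,1))\lesssim\tau^{1/q}=o(\tau).
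\end{equation}
Our aim is to save the amount $\tau$, up to errors of order $\beta^2$ and a small multiple of $\tau$.

\subsection{Construction of the competitors}
Pick $x_*\in\R/\Z$ and put $e_*=u(x_*)$. Let $J$ be the component of $\{|u-e_*|<1/5\}$ which contains $x_*$. Choose a smooth function $g:\Sp^2\to[0,1]$ which equals $1$ near $e_*$ and vanishes at distance $\ge1/10$ from $e_*$. Set
\[
 \chi=g(u)\ \text{ on }J,\qquad\chi=0\ \text{ elsewhere}.
\]
Since $\int u=0$, there is a point where $u\cdot e_*<0$. Starting from that point, construct in the same way an interval $\tilde J$ and a function $\psi$, and multiply $\psi$ by a constant so that $\int\psi=1$. The intervals $J$ and $\tilde J$ are disjoint. We shall insert $\eta$ in $J$ and close up the curve in $\tilde J$.

Fix $s_0>0$ with $\chi=1$ on $B(x_*,2s_0)$. The point of insertion $x_0$ ranges over $J_0=B(x_*,s_0)$. Given $x_0$, rotate $\eta$ so that $e=u(x_0)$, and shift the parameter so that $x_0=0$. Then $J\subset(-1,1)$.

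By \eqref{eq:tail}, $a-e\to0$ uniformly on $\{s_0\le|s|\le1\}$. In particular $a(s)$ lies in the hemisphere around $e$ wherever $\chi(s)\neq1$. For $s\in J$ define
\[
 c(s)=\begin{cases}a(s)&\text{if }\chi(s)=1,\\ \exp_e\big(\chi(s)\exp_e^{-1}a(s)\big)&\text{otherwise},\end{cases}
\]
where $\exp$ is the exponential map of $\Sp^2$. Then $|c-e|\le|a-e|$, and $c-a\to0$ uniformly on $J$. Write $c=c_ee+c_\perp$ with $c_\perp\perp e$.

For $s\in J$ let $R(s)$ be the rotation about the axis $e\times u(s)$ that takes $e$ to $u(s)$. It is a smooth function of $u(s)$, and $\|R(s)-\mathrm{Id}\|=|u(s)-e|\le2/5$. Define two continuous unit vector fields by
\[
 U_\pm=R\,(c_ee\pm c_\perp)=c_eu\pm Rc_\perp\ \text{ on }J,\qquad U_\pm=u\ \text{ elsewhere}.
\]
The two signs correspond to two positions of $\eta$, which differ by a half turn about $e$. Since $1-c_e=\frac12|c-e|^2$,
\begin{equation}\label{eq:D}
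 D_\pm:=\int U_\pm=D_0\pm D_1,\qquad|D_0|\lesssim\beta^2,\quad|D_1|\lesssim\beta .
\end{equation}
The competitors are the closed curves $\Gamma_\pm$ with
\[
 \Gamma_\pm'=U_\pm-\psi D_\pm,\qquad\Gamma_\pm(x_*)=\gamma(x_*).
\]
As $L\to\infty$ they converge uniformly to $\gamma$. We write $\av{\cdot}$ for the mean over the two signs.

\subsection{Arcs contained in $J$}
For $s,t\in J$ put
\[
 b(s,t)=|a(s)-e|+|a(t)-e|,\qquad\omega(s,t)=|u(s)-e|^2+|u(t)-e|^2+|s|+|t|,
\]
and abbreviate $\Delta f=f(s)-f(t)$.

\begin{lemma}\label{la:point}
For $0<\lambda\le1$ and $s,t\in J$,
\[
 \av{|\Delta U_\pm|^2}\le(1+\lambda\omega)\,|\Delta a|^2+\Big(1+\frac C\lambda b^2\Big)|\Delta u|^2 .
\]
\end{lemma}

\begin{proof}
On the hemisphere around $e$, contraction towards $e$ along geodesics does not increase distances. Hence $|\Delta c|\le|\Delta a|+2b|\Delta\chi|$. Now $|\Delta\chi|\lesssim|\Delta u|$, and $\Delta\chi=0$ unless $|s|+|t|\ge s_0$. Therefore
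\begin{equation}\label{eq:dc}
 |\Delta c|\le|\Delta a|+C\omega^{1/2}b\,|\Delta u| .
\end{equation}
Let $P=R(s)^{-1}R(t)$, so that $e\cdot Pe=u(s)\cdot u(t)=1-\frac12|\Delta u|^2$. The terms that contain $c_\perp$ exactly once cancel in the mean. This leaves
\[
 \av{|\Delta U_\pm|^2}=|\Delta c|^2+c_e(s)c_e(t)|\Delta u|^2+2\,c_\perp(s)\cdot(\mathrm{Id}-P)c_\perp(t).
\]
As $P$ is orthogonal, the last term equals
\[
 2\,\Delta c_\perp\cdot(\mathrm{Id}-P)c_\perp(t)+|(\mathrm{Id}-P)c_\perp(t)|^2 .
\]
We have $\|\mathrm{Id}-P\|\lesssim|\Delta u|$. Consider the block of $\mathrm{Id}-P$ which maps $e^\perp$ to $e^\perp$, as a smooth function of $(u(s),u(t))$. It vanishes on the diagonal. Its differential vanishes at $(e,e)$, because an infinitesimal rotation about an axis in $e^\perp$ maps $e^\perp$ into $\R e$. So this block has norm $\lesssim\omega^{1/2}|\Delta u|$. Using $c_e(s)c_e(t)\le1$, $|c_\perp(t)|\le b$ and \eqref{eq:dc}, we arrive at
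\[
 \av{|\Delta U_\pm|^2}\le|\Delta a|^2+|\Delta u|^2+C\omega^{1/2}b\,|\Delta a|\,|\Delta u|+Cb^2|\Delta u|^2 .
\]
Young's inequality finishes the proof.
\end{proof}

On $J$ the curves $\Gamma_\pm$ have unit speed. Write $V_\pm$, $w_\pm$ for their quantities, and put for $I\subset J$
\[
 Y_a(I)=\fint_I\fint_I\omega\,|\Delta a|^2,\qquad
 Y_\gamma(I)=\fint_I\fint_Ib^2\big(|\Delta u|^2+V_\gamma(I)\big).
\]

\begin{lemma}\label{la:arc}
For large $L$ there is $c_0>0$, independent of $L$ and $x_0$, such that every arc $I\subset J$ satisfies $V_\pm\le1-c_0$ and
\begin{equation}\label{eq:arc}
 \av{G(w_\pm)}\le\Big(1+C\lambda\frac{Y_a}{V_a}\Big)G(w_a)+\Big(1+\frac C\lambda\frac{Y_\gamma}{V_\gamma}\Big)G(w_\gamma),
\end{equation}
where $0/0=0$.
\end{lemma}

\begin{proof}
The square root of the variance is a seminorm. Hence
\[
 V_\pm^{1/2}\le V_a^{1/2}+\sup_I|u-e|+o(1).
\]
If $V_a\le1/9$, the right side is at most $\frac13+\frac25+o(1)$. By Lemma~\ref{la:basic}(2), the arcs with $V_a>1/9$ shrink to the point $x_0$ as $L\to\infty$. For them $\sup_I|u-e|=o(1)$, while $V_a\le1-\Lambda^{-2}$. This proves $V_\pm\le1-c_0$. We may assume that $V_a,V_\gamma\le1-c_0$ as well.

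Integrating Lemma~\ref{la:point} over $I\times I$ gives
\[
 \av{V_\pm}\le V_a+V_\gamma+\lambda Y_a+\frac C\lambda Y_\gamma .
\]
Next, $V_\pm=1-|(c_eu)_I\pm(Rc_\perp)_I|^2$, and $u(s)\cdot R(s)c_\perp(s)=0$. So
\[
 V_+-V_-=-4\fint_I\fint_Ic_e(t)\,\big(u(t)-u(s)\big)\cdot R(s)c_\perp(s)\,ds\,dt .
\]
Together with $V_a\le\fint_I|a-e|^2$, this yields
\[
 (V_+-V_-)^2+V_aV_\gamma\lesssim V_\gamma\fint_I|a-e|^2\le Y_\gamma .
\]
Extend $V\mapsto V/(1-V)$ from $[0,1-c_0]$ to an increasing function $h$ on $[0,\infty)$ with bounded first and second derivatives. By Taylor's formula,
\[
 \av{h(V_\pm)}\le h(\av{V_\pm})+C(V_+-V_-)^2,\qquad h(V_a+V_\gamma)\le h(V_a)+h(V_\gamma)+CV_aV_\gamma .
\]
Combining these estimates, we obtain
\[
 \av{w_\pm}\le\big(w_a+C\lambda Y_a\big)+\Big(w_\gamma+\frac C\lambda Y_\gamma\Big).
\]
Since $G$ is concave, $\av{G(w_\pm)}\le G(\av{w_\pm})$. Now apply \eqref{eq:concave} and use $w\ge V$.
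\end{proof}

We integrate \eqref{eq:arc} over all arcs $I\subset J$, and then average over $x_0\in J_0$.

In the first term we keep the arc fixed on $\eta$, and enlarge the domain of integration to all $I\subset B(0,1)$. Only $\omega$ depends on $x_0$. By Lemma~\ref{la:basic}(3),
\[
 \fint_{J_0}\omega(s,t)\,dx_0\lesssim|s|+|t|,\qquad\text{so}\qquad\fint_{J_0}Y_a(I)\,dx_0\lesssim V_a(I)\max_{s\in I}|s| .
\]
In the second term we keep the arc fixed on $\gamma$. Only $b$ depends on $x_0$, and by \eqref{eq:beta}
\[
 \fint_{J_0}b^2\,dx_0\lesssim\beta^2,\qquad\text{so}\qquad\fint_{J_0}Y_\gamma(I)\,dx_0\lesssim\beta^2V_\gamma(I).
\]
With \eqref{eq:etaenergy} we conclude that there is $x_0\in J_0$ such that
\begin{equation}\label{eq:inJ}
 \int_{I\subset J}\av{G(w_\pm)}\,dI\le\int_{I\subset J}G(w_\gamma)\,dI+\cO(\eta)-\tau+C\lambda\tau+\frac C\lambda\beta^2 .
\end{equation}

\subsection{The remaining arcs}
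Let $f_\pm(I)$ be the integrand of \eqref{eq:upper} for $\Gamma_\pm$.

\begin{lemma}\label{la:rest}
If $L$ is large and $I\not\subset J$, then $\av{f_\pm(I)}\le(1+C\beta^2)\,G(w_\gamma(I))$.
\end{lemma}

\begin{proof}
If $I$ meets neither $\supp\chi$ nor $\supp\psi$, nothing has changed.

Suppose that $I\subset\tilde J$. For small $z\in\R^3$ let $F(z)$ be the integrand of \eqref{eq:upper} for $v=u-\psi z$, so that $f_\pm(I)=F(D_\pm)$. On $\tilde J$ the direction $\hat v$ is a smooth function of $u$ and $z$, and it equals $u$ for $z=0$. Hence $|\Delta\hat v|\approx|\Delta u|$, and the first two $z$-derivatives of $\Delta\hat v$ are $\lesssim|\Delta u|$. By the identity in \eqref{eq:excess}, $w\approx w_\gamma$, and the first two $z$-derivatives of $w$ are $\lesssim w_\gamma$. It follows that $|\nabla F|+|\nabla^2F|\lesssim F(0)$ near $0$. Taylor's formula and \eqref{eq:D} give the claim.

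In the remaining case $I$ meets $\supp\chi$ and leaves $J$, or it meets $\supp\psi$ and leaves $\tilde J$. So $u$ varies by at least $1/10$ on $I$. By uniform continuity, $|I|$ and $V_\gamma(I)$ are bounded below by a positive constant. In this range the integrand is a smooth function, with bounded derivatives, of the chord vector, the length and the two speeds at the endpoints. By the formula for $U_\pm$ and by \eqref{eq:D}, each of these quantities equals its value for $\gamma$, plus a term of size $O(\beta)$ that changes sign with $\pm$, plus $O(\beta^2)$. The claim follows again from Taylor's formula.
\end{proof}

\subsection{Proof of Theorem~\ref{th:glue}}
By \eqref{eq:upper}, \eqref{eq:inJ} and Lemma~\ref{la:rest},
\[
 \av{\cO(\Gamma_\pm)}\le\cO(\gamma)+\cO(\eta)-\tau+C\lambda\tau+\frac C\lambda\beta^2 .
\]
Fix $\lambda$ with $C\lambda\le1/2$. By \eqref{eq:beta}, the right side is less than $\cO(\gamma)+\cO(\eta)$ for large $L$. So one of the two curves, call it $\Gamma$, satisfies the energy inequality.

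It remains to identify $[\Gamma]$. By Lemma~\ref{la:arc} and the case distinction in Lemma~\ref{la:rest}, $\Gamma$ is a $\Lambda$-curve with $\Lambda$ independent of $L$. Enlarge $\Lambda$ by a fixed factor, and take the corresponding $N$ and $\kappa$.

Let $\eta^\flat$ be obtained from $\eta$ by replacing the arc over $B(0,r/3)$ by its chord. By Lemma~\ref{la:basic}(2) and \eqref{eq:tail}, $\sup_IV_{\eta^\flat}(I)\to0$ as $r\to\infty$. Fix $r$ so large that this supremum and $V_\eta(B(0,3Nr))$ are much smaller than $\kappa$, and $K_r(\eta)=[\eta]$.

Enlarge $\Gamma$ by the factor $L$ around $x_0$. After a rigid motion, the enlarged curves converge to $\eta$ in $C^1_{\rm loc}$. By Proposition~\ref{pr:class}(4), for large $L$ the number $r/L$ is a neck of $\Gamma$ at $x_0$, with inner class $[\eta]$.

Let $\Gamma^\flat$ be obtained from $\Gamma$ by replacing the arc over $B(x_0,r/3L)$ by its chord. Recall that $u$ and $R$ are uniformly continuous, that $c-a\to0$ uniformly, and that $D_\pm\to0$. By the choice of $r$, the curve $\Gamma^\flat$ is therefore flat on all arcs of some length independent of $L$. Since $\Gamma^\flat\to\gamma$ uniformly, Proposition~\ref{pr:class}(2) gives $[\Gamma^\flat]=[\gamma]$ for large $L$. Finally $[\Gamma]=[\gamma]\#[\eta]$ by Proposition~\ref{pr:class}(3). \qed

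\section{Existence of minimizers: Proof of Theorems~\ref{th:main} and~\ref{th:all}}

\begin{proof}[Proof of Theorem~\ref{th:all}]
For a curve of finite energy, $S(x,R)\to0$ uniformly in $x$ as $R\to0$. So (1) follows from Lemma~\ref{la:decay} with $\xi=0$.

If $K$ is prime and alternative (2) of Theorem~\ref{th:split} occurs, then $[\eta]=K$ and $K'=K_0$. For the open problem this alternative always occurs, and it gives $\cO(\eta)\le m_o(K)$. This proves (2). For the closed problem it gives $m(K_0)+m_o(K)\le m(K)$. Under the hypothesis of (3) it is therefore excluded, and alternative (1) provides a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use induction on the number of prime factors of $K$. It suffices to exclude alternative (2) of Theorem~\ref{th:split}. Suppose that it occurs. Since $[\eta]$ is nontrivial, $K$ is nontrivial and $K'$ has fewer prime factors than $K$. By induction $m(K')$ is attained by a curve $\gamma$, which is $C^1$ by Theorem~\ref{th:all}(1). The curve $\eta$ is not a line and satisfies \eqref{eq:tail}. So Theorem~\ref{th:glue} yields a curve $\Gamma$ of class $K$ with
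\[
 m(K)\le\cO(\Gamma)<m(K')+\cO(\eta)\le m(K).
\]
This is a contradiction.
\end{proof}

It is conjectured in \cite{BRS19} that $\cO^{\alpha,p}$ is M\"obius invariant only for $(\alpha,p)=(2,2)$. In our range this follows at once.

\begin{corollary}\label{co:moebius}
If $\alpha p=4$ and $1<p<2$, then $\cO^{\alpha,p}$ is not M\"obius invariant.
\end{corollary}

\begin{proof}
Let $\gamma$ be a minimizer in a nontrivial class. Dilate it about one of its points by factors $n\to\infty$. Then apply a fixed orientation preserving M\"obius transformation that sends the tangent line at this point to a circle. The resulting curves converge to that circle in the Hausdorff distance. If the energy were M\"obius invariant, they would all be minimizers, and their lengths would be bounded by Lemma~\ref{la:basic}(1). Theorem~\ref{th:main} would then produce a nontrivial knot contained in a circle.
\end{proof}

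\begin{remark}\rm
The relation $1+w=(1+G^{1/q})^q$ shows that $G(w)$ decreases to $w$ as $p\nearrow2$. Let $\gamma_p$ be a minimizer of $\cO^{4/p,p}$ in a class $K$, and let $\gamma$ be any smooth curve in $K$. Then
\[
 \cO^{2,2}(\gamma_p)\le\cO^{4/p,p}(\gamma_p)\le\cO^{4/p,p}(\gamma)\longrightarrow\cO^{2,2}(\gamma).
\]
So the curves of Theorem~\ref{th:main} approach the least M\"obius energy in $K$. Conjecture~\ref{conj:KS} predicts that for composite $K$ they degenerate as $p\nearrow2$, even after M\"obius transformations.
\end{remark}

\appendix
\section{Knot classes at low regularity}\label{app}

\begin{proof}[Proof of Proposition~\ref{pr:class}]
Let $v=\gamma'$. For a gauge $\delta$, the curve $\gamma_\delta$ is $C^1$ and
\begin{equation}\label{eq:moll}
 |\gamma_\delta-\gamma|\le\delta,\qquad|\gamma_\delta'(x)-v_{B(x,\delta(x))}|\le1/N .
\end{equation}

(1) Let $x\ne y$ with $\delta(x)\ge\delta(y)$. If $|x-y|\ge8\Lambda\delta(x)$, then
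\[
 |\gamma_\delta(x)-\gamma_\delta(y)|\ge|x-y|/\Lambda-2\delta(x)>0 .
\]
Otherwise $\delta$ lies in $[\frac12\delta(x),2\delta(x)]$ between $x$ and $y$. By \eqref{eq:sub} and \eqref{eq:moll}, $\gamma_\delta'$ stays there within $1/N+(2N\kappa)^{1/2}$ of the vector $v_{B(x,N\delta(x))}$, whose length is at least $1/\Lambda$. So $\gamma_\delta$ is regular and injective.

For an open curve and large $|x|$, both $\gamma_\delta'(x)$ and $(\gamma_\delta(x)-\gamma(0))/x$ equal $v_{B(0,2|x|)}+O(1/N)$. So $\gamma_\delta$ meets each large sphere about $\gamma(0)$ transversally in two points. The class of $\gamma_\delta$ is by definition that of the knotted arc inside such a sphere.

The gauges form a convex set. Hence any two curves $\gamma_\delta$ are joined by a path of $C^1$ embeddings, and they have the same class. A gauge for a larger $\Lambda$ is also one for a smaller $\Lambda$, which gives the independence of $\Lambda$. If $\gamma$ is closed and $C^1$, then $\gamma_{t\delta}\to\gamma$ in $C^1$ as $t\to0$. The statement on reparametrization follows by applying (2) along the linear path of changes of parameter, which has a common gauge.

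(2) The argument in (1) applies to $(1-t)\gamma+t\tilde\gamma$. Indeed, the variance is convex, and the argument only uses chords of arcs of length at least $\delta(x)$. These change by a relative amount $O(\Lambda\kappa)$.

(3) Since $r$ is a neck, there is a gauge with $\delta(x)=|x|/2N$ for $r\le|x|\le Nr$. To get one, let $\delta$ decrease on both sides of this range, with slope almost $1/N$, until it reaches the size of a given small gauge. Put $\bar v=v_{B(0,3Nr)}$. On the same range, \eqref{eq:sub} and \eqref{eq:moll} give
\[
 \gamma_\delta'(x)=\bar v+O(1/N),\qquad\gamma_\delta(x)-\gamma(0)=x\,\big(\bar v+O(1/N)\big),
\]
where $1/\Lambda\le|\bar v|\le2$. Moreover, $|\gamma_\delta(x)-\gamma(0)|$ is at most $3r$ for $|x|\le r$, and at least $Nr/2\Lambda$ for $|x|\ge Nr$. Hence the sphere of radius $\sqrt Nr$ about $\gamma(0)$ meets $\gamma_\delta$ transversally in exactly two points. Let $K_r(\gamma)$ be the class of the arc inside. By convexity it does not depend on the choice of such a gauge. The class $[\gamma]$ is the connected sum of $K_r(\gamma)$ and the class of the part outside.

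The curve $\gamma^\flat$ has a gauge $\delta^\flat$ that agrees with $\delta$ for $|x|\ge r$ and is at least $r/4N$ on $B(0,r)$. Outside the sphere, $\gamma^\flat_{\delta^\flat}$ coincides with $\gamma_\delta$. Inside, its derivative is $O(1/N)$-close to a fixed vector of length at least $1/\Lambda$. So the arc inside is monotone in one direction, and hence unknotted. This proves $[\gamma]=[\gamma^\flat]\#K_r(\gamma)$. If $\gamma$ is flat on $B(0,3Nr)$, the same argument with $\gamma^\flat=\gamma$ shows that $K_r(\gamma)$ is trivial. For an open curve and large $r$ we may take $\delta(x)=|x|/2N$ for all $|x|\ge r$, and this shows $K_r(\gamma)=[\gamma]$.

(4) The gauges in (3) can be chosen to agree on $B(0,Nr)$ for all the curves. Then $(\gamma_n)_\delta\to\gamma_\delta$ in $C^1(B(0,Nr))$, and the arcs inside the spheres have the same class for large $n$.
\end{proof}

\end{document}
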